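# On the critical promise gap for quantum public coins with a laconic prover

Claude

*Autonomous unpublished manuscript*

## Abstract

In a $\mathsf{qc\text{-}QAM}[\ell]$ proof system, the verifier sends halves of EPR pairs and the prover returns $\ell$ bits. Hu and Liu (2026) showed that this interaction adds nothing to $\mathsf{BQP}$ in two cases: when $\ell=1$ and the promise gap $\Delta$ is inverse-polynomial, and when $\ell^2/\Delta^6=O(\log n)$. For constant $\ell\ge2$, the second condition requires $\Delta=\Omega(1/\log^{1/6}n)$.

We determine how far the collapse extends, by proving two results:

1. *A collapse down to gap $1/\log^2n$.* For every constant $\ell$, the maximum acceptance probability can be estimated to within $\Delta$ in quantum time $\mathrm{poly}(n)\,2^{O(1/\sqrt\Delta)}$.
2. *A matching lower bound.* Even with five possible answers, this task requires $2^{\Omega(1/\sqrt\Delta)}$ queries to the verifier's circuit.

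Hence, for every constant $\ell\ge3$, the collapse to $\mathsf{BQP}$ holds relative to every oracle if and only if $\Delta=\Omega(1/\log^2n)$.

## 1 Introduction

A prover is *laconic* if it sends only a few bits [GVW02]. When the verifier's question consists of classical public coins, such a prover does not help a quantum verifier at all [BSW11]. Hu and Liu [HL26] studied the same question for *quantum* public coins, namely halves of EPR pairs [KLGN19]. They proved a collapse to $\mathsf{BQP}$ for one-bit answers at every inverse-polynomial gap. For longer answers, they gave an algorithm running in time $\mathrm{poly}(n,\ell,1/\Delta)\exp(O(\ell^2/\Delta^6))$, and asked whether the collapse extends to inverse-polynomial gaps.

Two later works of Liu changed the picture. With private coins and a one-bit answer, every inverse-polynomial gap gives $\mathsf{QSZK}$ [Liu26b]. In contrast, two messages with quantum public coins capture $\mathsf{PSPACE}$, and that prover can be made extremely laconic by conveying its response through further EPR pairs [Liu26a]. A collapse at all inverse-polynomial gaps is therefore not to be expected beyond one bit.

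For answers of constant length, these results leave open the range of gaps between $1/\log^{1/6}n$ and $1/\mathrm{poly}(n)$. We locate the black-box transition inside this range up to a constant factor.

### 1.1 Main results

We write $\mathsf{qc\text{-}QAM}[\ell,c,s]$ for the class with completeness $c$ and soundness $s$. The maximum acceptance probability of such a proof system is the value of a *steering game* with $K=2^\ell$ answers (Section 2.1).

**A collapse down to gap $1/\log^2n$.** Our first result reduces the exponent of $1/\Delta$ in [HL26, Theorem 1.6] from $6$ to $1/2$.

**Theorem 1.1** (Informal version of Theorem 3.1). *The value of a $K$-answer steering game can be estimated to within $\Delta$ in quantum time $\mathrm{poly}(n)\,2^{O(K^3/\sqrt\Delta)}$. In particular, for constant $\ell$,*
$$\text{if } c-s=\Omega(1/\log^2n),\qquad \mathsf{qc\text{-}QAM}[\ell,c,s]=\mathsf{BQP}.$$

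**Five answers require exponentially many queries.** Our second result shows that this dependence on $\Delta$ is optimal.

**Theorem 1.2** (Informal version of Theorem 4.1). *Estimating the value of a five-answer steering game to within $\Delta$ requires $2^{\Omega(1/\sqrt\Delta)}$ quantum queries.*

Thus the query complexity is $2^{\Theta(1/\sqrt\Delta)}$ for every constant $K\ge5$, whereas it is $O(1/\Delta^2)$ for $K=2$ [HL26, Section 5.2].

**Corollary 1.3** (The critical gap). *Fix $\ell\ge3$ and an efficiently computable $\Delta(n)\in(0,1)$. The class $\mathsf{qc\text{-}QAM}[\ell]$ with promise gap at least $\Delta(n)$ is contained in $\mathsf{BQP}$ relative to every oracle if and only if $\Delta(n)=\Omega(1/\log^2n)$.*

### 1.2 Proof techniques: The collapse to BQP

**A smooth objective.** The algorithm of [HL26] applies matrix multiplicative weights to a nonsmooth penalty. We instead express the value as the maximum of a *smooth* concave function, built from the trace of a matrix square root. Such square roots also occur in the state discrimination iteration of [JRF02]. Nesterov's accelerated method [Nes05] then reaches accuracy $\Delta$ in $T=O(1/\sqrt\Delta)$ iterations for constant $K$, independently of the dimension.

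**Composition without logarithmic loss.** Each iteration applies matrix functions to earlier iterates. Approximating each function by a polynomial would multiply the cost by an unbounded factor per iteration. We therefore write the whole computation as a Schur complement of one matrix that is affine in the verifier's tests. Its condition number is $2^{O(T)}$, so a single matrix inversion suffices.

Linearization by Schur complements is classical. Its use to avoid logarithmic losses is in the spirit of transducers [BJY24]; see [ADS+26, Low26] for the connection to Schur complements.

### 1.3 Proof techniques: The lower bound

A random sign matrix has small spectral norm, but few quantum queries cannot distinguish it from a suitable matrix of low rank [Zha12]. We let the prover certify the small norm by assembling the matrix from its blocks, doubling the block size $T$ times.

Each doubling is a linear isometry for the normalized Hilbert–Schmidt norm, and a constant number of answers can enforce it. Because it is an isometry, errors are not amplified. Some layer must carry an error of order $1/T$, and a dual certificate turns this into a rejection probability of order $1/T^2$.

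A layered consistency test also underlies [Liu26a]. It is based on the sum-check protocol and has gap of order $T^{-4}$ for $T$ rounds, before the response is shortened. Our final reduction to five answers adapts the idea from [Liu26a] of conveying the response through extra EPR pairs and redistributing weight along a cycle.

### 1.4 Discussion and open problems

Our lower bound holds in the black-box model. Our upper bound is intended for short answers: at constant gap and $\ell=\Theta(\sqrt{\log n})$, the algorithm of [HL26] is better. Three questions remain.

(a) *What is the critical gap for three or four answers?* Theorem 1.1 covers $\ell=2$, but Theorem 1.2 does not.

(b) *Is time $\mathrm{poly}(n)\,2^{\mathrm{poly}(\ell)/\sqrt\Delta}$ achievable?*

(c) *With private coins, constant $\ell$ and gap $\Omega(1/\log^2n)$, is the resulting class contained in $\mathsf{QSZK}$?*

## 2 Preliminaries

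We write $\|A\|$ for the operator norm, $\tau(A)$ for the trace divided by the dimension, and $\|A\|_2=\tau(A^\dagger A)^{1/2}$. For tuples of Hermitian operators, we use the inner product $\langle N,N'\rangle=\sum_r\tau(N_rN'_r)$ and denote its norm by $\|N\|_2$.

We use three standard facts about Hermitian arguments:

- If $h$ is convex, so is $A\mapsto\tau(h(A))$.
- If $h$ is continuously differentiable, this map has gradient $h'(A)$.
- If $h$ is $L$-Lipschitz, then $\|h(A)-h(A')\|_2\le L\|A-A'\|_2$.

### 2.1 Steering games

A *$K$-answer steering game* is given by a circuit $Q$ of size $n$. On answer $r\in[K]$, it performs a test with acceptance operator $0\preceq\Pi_r\preceq I$ on the verifier's halves of the EPR pairs. Its value is
$$\omega(\Pi)=\max_{\text{POVM }\{M_r\}}\sum_r\tau(M_r\Pi_r).$$
For $K=2^\ell$, deciding whether $\omega\ge c$ or $\omega\le s$ is complete for $\mathsf{qc\text{-}QAM}[\ell,c,s]$ [HL26, Lemma 5.2]. A *query* is a controlled application of $Q$ or $Q^\dagger$. Each $\Pi_r$ has an exact block-encoding that uses $O(1)$ queries [HL26, Section 5].

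**Lemma 2.1** (Optimality conditions, see [Wat18, Section 3.1.2]). *There are a POVM $\{M_r\}$ and a Hermitian $Y$ such that $\tau(Y)=\omega(\Pi)$, and such that $Y\succeq\Pi_r$ and $(Y-\Pi_r)M_r=0$ for every $r$.*

### 2.2 Algorithmic and analytic toolkit

**Lemma 2.2** (Block-encodings, adapted from [GSLW19]). *Block-encodings can be added and multiplied. Moreover, each of the following tasks can be performed to error $\delta$, with overhead polynomial in the stated parameters, $1/\delta$ and the number of qubits.*

1. *Block-encode a matrix with at most $s$ nonzero entries per row and column, each of modulus at most $s$, provided that they can be listed in time $\mathrm{poly}(s)$.*
2. *Block-encode $L^{-1}$, given a block-encoding of $L$ with normalization $\alpha$ and a bound $\nu\ge\|L^{-1}\|$.*
3. *Estimate $\operatorname{Re}\tau(A)$, given a block-encoding of $A$ with normalization $\alpha$.*

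*In the first two tasks, the resulting normalization is polynomial in the same parameters.*

**Lemma 2.3** (Carlson's inequality [Car34]). *For nonnegative $d_1,d_2,\dots$, we have $(\sum_kd_k)^4\le\pi^2(\sum_kd_k^2)(\sum_kk^2d_k^2)$.*

**Lemma 2.4** (Small-range distributions [Zha12]). *Let $\mathcal D$ be a distribution. Consider an oracle whose values are independent samples from $\mathcal D$. Consider also an oracle obtained by drawing $R$ samples from $\mathcal D$ and assigning to each input one of them, uniformly and independently. A $q$-query quantum algorithm distinguishes the two with advantage $O(q^3/R)$.*

## 3 Quantum public coins collapse down to gap $1/\log^2n$

**Theorem 3.1.** *For $K\ge2$ and $\Delta\in(0,1)$, a quantum algorithm estimates $\omega(\Pi)$ to within $\Delta$ with probability at least $2/3$. It makes $2^{O(K^3/\sqrt\Delta)}$ queries and runs in time $\mathrm{poly}(n)\,2^{O(K^3/\sqrt\Delta)}$.*

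We give the smooth objective in Section 3.1, optimize it in Section 3.2, and implement the iteration in Sections 3.3 and 3.4.

### 3.1 A smooth formula for the steering-game value

Set $B=4K$ and $C_r=(I+\Pi_r)^{-1}$. Let $g$ be the twice continuously differentiable function with the following properties:

- $g(s)=2\sqrt s$ on $[1,B]$;
- $g''$ is affine on $[0,1]$ and on $[B,B+1]$;
- $g''$ vanishes outside $[0,B+1]$.

Then $-1/2\le g''\le0$ and $|g'|\le2$. For $N=(N_1,\dots,N_K)$, define $S(N)=\sum_rN_r$ and
$$f(N)=\tau\big(g(S(N))\big)-\sum_r\tau(C_rN_r).$$
Let $\mathcal B$ be the set of tuples with $0\preceq N_r\preceq BI$ for every $r$.

**Lemma 3.2.** *The function $f$ is concave and its gradient is $(K/2)$-Lipschitz. Its maximum over $\mathcal B$ equals $1+\omega(\Pi)$, and is attained at a point $N^*$ with $S(N^*)\preceq BI$.*

*Proof.* Concavity follows from that of $g$. Since $\nabla_rf(N)=g'(S(N))-C_r$,
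$$\|\nabla f(N)-\nabla f(N')\|_2^2\le\frac K4\|S(N)-S(N')\|_2^2\le\frac{K^2}4\|N-N'\|_2^2 .$$

Take $M_r$ and $Y$ from Lemma 2.1. Then $Y=\sum_r\Pi_rM_r$, so
$$\|Y\|\le\Big\|\sum_r\Pi_r^2\Big\|^{1/2}\Big\|\sum_rM_r^2\Big\|^{1/2}\le\sqrt K .$$
Put $\widehat Y=I+Y$ and $N_r^*=\widehat YM_r\widehat Y$. The operator $S(N^*)=\widehat Y^2$ has spectrum in $[1,B]$. Hence $N^*\in\mathcal B$, and
$$\nabla_rf(N^*)=\widehat Y^{-1}-C_r\preceq0,$$
because $\widehat Y\succeq I+\Pi_r$.

Lemma 2.1 also gives $C_r\widehat YM_r=M_r$, and thus $\nabla_rf(N^*)N_r^*=0$. Therefore $\langle\nabla f(N^*),N-N^*\rangle\le0$ for all $N\in\mathcal B$, so $N^*$ is a maximizer. Finally,
$$f(N^*)=2\tau(\widehat Y)-\sum_r\tau(M_r\widehat Y)=1+\omega(\Pi).\qquad\square$$

### 3.2 The accelerated iteration

Define $\varphi$ by $\varphi(0)=0$ and the following derivative: $\varphi'$ is continuous, equals $1$ on $[1,B]$, vanishes outside $[0,B+1]$, and is affine on the two remaining intervals. Then $\varphi$ maps $[0,B+1]$ bijectively onto $[0,B]$. Also put $h_t(s)=t\,g'(s/(t+1))$.

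Starting from $H^0=z^0=u^0=0$, define the following tuples for $t=1,\dots,T$:
$$
\begin{aligned}
v^t&=(1-1/t)\,u^{t-1}+2z^{t-1},\\
H_r^t&=H_r^{t-1}+\tfrac1K\,h_t(S(v^t))-\tfrac tK\,C_r,\\
z_r^t&=\varphi(H_r^t),\\
u^t&=(1-1/t)\,u^{t-1}+2z^t.
\end{aligned}\tag{3.1}
$$
This is Nesterov's method with a smoothed projection. We have rescaled the variables so that all coefficients of earlier iterates are bounded.

**Lemma 3.3.** *The point $y^T=u^T/(T+1)$ lies in $\mathcal B$ and satisfies $0\le1+\omega(\Pi)-f(y^T)\le40K^3/T^2$.*

*Proof.* We adapt the standard analysis [Nes05]. On $[0,B]$, let $\psi(x)=\int_0^x\varphi^{-1}(s)\,ds$, and put $\Psi(N)=\sum_r\tau(\psi(N_r))$. Since $\varphi'\le1$, the function $\Psi$ is $1$-strongly convex. Moreover,
$$0\le\Psi(N^*)\le(B+1)\,\tau(S(N^*))\le B(B+1).$$

The maximizer of $\langle H,N\rangle-\Psi(N)$ over $\mathcal B$ is $N_r=\varphi(H_r)$. Indeed, $H_r-\psi'(\varphi(H_r))$ is nonpositive where $\varphi(H_r)=0$, nonnegative where $\varphi(H_r)=B$, and zero on the other eigenspaces.

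Put $a_t=t/K$, $A_t=t(t+1)/(2K)$, $x^t=v^t/(t+1)$ and $y^t=u^t/(t+1)$. Then (3.1) becomes
$$x^t=\frac{A_{t-1}y^{t-1}+a_tz^{t-1}}{A_t},\qquad y^t=\frac{A_{t-1}y^{t-1}+a_tz^t}{A_t},\qquad H^t=\sum_{s\le t}a_s\nabla f(x^s).$$
In particular, $y^t\in\mathcal B$. Let $\lambda_t\ge f$ be the affine function tangent to $f$ at $x^t$, and define
$$U_t=\max_{N\in\mathcal B}\Big(\sum_{s\le t}a_s\lambda_s(N)-\Psi(N)\Big).$$
This maximum is attained at $z^t$, and $U_0=0$. Strong convexity gives
$$U_t\le U_{t-1}+a_t\lambda_t(z^t)-\tfrac12\|z^t-z^{t-1}\|_2^2 .$$

On the other hand, $y^t-x^t=(a_t/A_t)(z^t-z^{t-1})$ and $(K/2)a_t^2\le A_t$. Smoothness therefore gives
$$
\begin{aligned}
A_tf(y^t)&\ge A_t\lambda_t(y^t)-\tfrac12\|z^t-z^{t-1}\|_2^2\\
&\ge A_{t-1}f(y^{t-1})+a_t\lambda_t(z^t)-\tfrac12\|z^t-z^{t-1}\|_2^2 .
\end{aligned}
$$
By induction, $A_Tf(y^T)\ge U_T\ge A_Tf(N^*)-\Psi(N^*)$. The claim follows from $B(B+1)/A_T\le40K^3/T^2$. $\square$

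### 3.3 Composing matrix functions without logarithmic loss

For a function $h$, write $|h|_*=(\|h'\|_{L^2(\mathbb R)}\|h''\|_{L^2(\mathbb R)})^{1/2}$. This quantity is unchanged when $h(x)$ is replaced by $\lambda h(x/\lambda)$.

Let $\Gamma,\Lambda\ge2$. An *$(m,\Gamma,\Lambda)$-program* is a list of Hermitian operators $X_1,\dots,X_m$ of norm at most $\Lambda$, each of one of the following forms:

(i) $cC_r$, with $c$ real and $|c|\le\Lambda$.

(ii) $\alpha X_i+\beta X_j$, with $X_i,X_j$ earlier and $\alpha,\beta\in[-2,2]$.

(iii) $h(X_i)$, with $X_i$ earlier. Here $h$ is real and efficiently computable, and $|h|\le\Lambda$. Its derivative is $\Lambda$-Lipschitz and supported in $[-\Lambda,\Lambda]$, and $|h|_*\le\Gamma$.

**Lemma 3.4** (Composition). *For $\delta\in(0,1)$, one can block-encode $X_m$ to error $\delta$ with normalization and query count at most $W=\mathrm{poly}(\Lambda/\delta)\,\Gamma^{O(m)}$, in time $\mathrm{poly}(n)\,W$.*

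*Proof.* **Rational approximation.** Reflect each $h$ at $\pm2\Lambda$ to obtain a function of period $8\Lambda$. Write its Fourier series as $\sum_kc_ke^{is_kx}$, where $s_k=\pi k/(4\Lambda)$. For $d_k=|c_ks_k|$, Parseval's identity gives
$$\Big(\sum_kd_k^2\Big)\Big(\sum_kk^2d_k^2\Big)=\frac{|h|_*^4}{\pi^2}.$$
Hence Lemma 2.3 yields
$$\sum_k|c_ks_k|=O(\Gamma).\tag{3.2}$$
In particular, $\|h(X)-h(X')\|\le O(\Gamma)\|X-X'\|$ for Hermitian operators of norm at most $2\Lambda$.

We have $|c_k|\le\Lambda/s_k^2$ for $k\ne0$, and $|e^{iy}-(1-iy/p)^{-p}|\le y^2/(2p)$ for real $y$. So for any $\eta>0$ we can choose $k_0,p\le\mathrm{poly}(\Lambda/\eta)$, with $p\ge s_{k_0}$, such that
$$\tilde h(x)=\sum_{|k|\le k_0}c_k(1-is_kx/p)^{-p}$$
is within $\eta$ of $h$ on $[-2\Lambda,2\Lambda]$. This function is real because $c_{-k}=\overline{c_k}$. Numerical integration computes the coefficients in time $\mathrm{poly}(\Lambda/\eta)$, accurately enough to preserve the approximation bound and (3.2).

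Replace every $h$ in the program by $\tilde h$, and call the resulting Hermitian operators $\widetilde X_i$. Each step multiplies the previous error by $O(\Gamma)$ and adds at most $\eta$. Thus $\eta=\delta\,\Gamma^{-O(m)}$ ensures that $\|\widetilde X_i-X_i\|\le\delta/2$ for all $i$. Below, $\Lambda'\ge\Lambda$ denotes a sufficiently large fixed polynomial in $\Lambda/\eta$.

**Linearization.** We represent each $\widetilde X_i$ as
$$\widetilde X_i=\xi^\dagger L^{-1}\zeta,\qquad L=L_0\otimes I+\sum_rL_r\otimes\Pi_r.$$
Here $L_0$ and $L_r$ are scalar matrices on an auxiliary space, and $\xi,\zeta$ are vectors in that space. We suppress tensor factors $I$. We track the two quantities
$$\gamma=\max\{\|L^{-1}\zeta\|,\|\xi^\dagger L^{-1}\|\}\qquad\text{and}\qquad\nu=\|L^{-1}\|.$$

In case (i), take $L=I+\Pi_r$, $\xi=1$ and $\zeta=c$. Then $\gamma\le\Lambda$ and $\nu\le1$.

In case (ii), take $L_i\oplus L_j$ for the direct sum of the two pencils, with vectors $(\xi_i,\xi_j)$ and $(\alpha\zeta_i,\beta\zeta_j)$. The larger of the two values of $\gamma$ grows by a factor of at most $3$, and $\nu$ does not grow.

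In case (iii), let $(L,\xi,\zeta)$ represent the argument $\widetilde X$. Introduce basis vectors $|k,j\rangle$ for $|k|\le k_0$ and $j\in[p]$. Define
$$Z_0=I-\sum_{k}\sum_{j<p}|k,j+1\rangle\langle k,j|,\qquad\Theta=\sum_{k,j}\frac{s_k}p|k,j\rangle\langle k,j|,\qquad Z=Z_0-i\Theta\otimes\widetilde X.$$
In block $k$, the $(j,j')$ entry of $Z^{-1}$ is $(I-is_k\widetilde X/p)^{-(j-j'+1)}$ for $j\ge j'$, and zero otherwise. Each entry is a contraction, so $\|Z^{-1}\|\le p$. Omitting terms with $c_k=0$, set
$$a=\sum_k\sqrt{|c_k|}\,|k,p\rangle,\qquad b=\sum_k\frac{c_k}{\sqrt{|c_k|}}\,|k,1\rangle.$$
Then $a^\dagger Z^{-1}b=\tilde h(\widetilde X)$.

Write $-i\Theta=\Theta_1\Theta_2$, where $\Theta_2=|\Theta|^{1/2}$ and $\Theta_1=-i\operatorname{sgn}(\Theta)\Theta_2$. Both factors are contractions. Summing over the $p$ entries of each block gives
$$\|\Theta_2Z^{-1}b\|^2,\ \|a^\dagger Z^{-1}\Theta_1\|^2\ \le\ \sum_k|c_ks_k|=O(\Gamma).\tag{3.3}$$
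This bound does not depend on $k_0$ or $p$, which is what removes the logarithmic loss. Now take
$$L'=\begin{pmatrix}Z_0&\Theta_1\otimes\xi^\dagger\\ \Theta_2\otimes\zeta&-I\otimes L\end{pmatrix},\qquad\xi'=(a,0),\qquad\zeta'=(b,0).$$
The Schur complement of the lower right block is $Z$. Hence
$$L'^{-1}=\begin{pmatrix}I\\ \Theta_2\otimes L^{-1}\zeta\end{pmatrix}Z^{-1}\begin{pmatrix}I&\Theta_1\otimes\xi^\dagger L^{-1}\end{pmatrix}-\begin{pmatrix}0&0\\0&I\otimes L^{-1}\end{pmatrix}.$$
It follows that $\xi'^\dagger L'^{-1}\zeta'=\tilde h(\widetilde X)$. By (3.3),
$$\gamma'\le\Lambda'+O(\sqrt\Gamma)\,\gamma\qquad\text{and}\qquad\nu'\le\nu+p(1+\gamma)^2 .$$
After $m$ steps, we therefore have $\gamma,\nu\le\mathrm{poly}(\Lambda')\,\Gamma^{O(m)}$.

**Efficiency analysis.** An auxiliary basis vector is specified by a path in the expression tree of $X_m$, together with a pair $(k,j)$ at each function node on the path. This takes $O(m\log\Lambda')$ bits.

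By induction, $\xi$ and $\zeta$ have at most $2^m\Lambda'$ nonzero entries, each of modulus at most $2^m\Lambda'$. In case (iii), every old row or column gains at most one nonzero entry. Every new row or column has at most two more nonzero entries than $\xi$ or $\zeta$, respectively. Thus $L_0$ has $O(2^m\Lambda')$ nonzero entries per row and column, and following the recursion lists them in time $\mathrm{poly}(2^m\Lambda')$. The matrices $L_r$ for $r\ge1$ are diagonal, with entries in $\{0,\pm1\}$.

Lemma 2.2 now gives block-encodings of $L$, of $L^{-1}$, and of $\xi^\dagger L^{-1}\zeta$, the last to error $\delta/2$. All costs are polynomial in $2^m\Lambda'$, $\nu$ and $1/\delta$, as required. $\square$

### 3.4 Proof of Theorem 3.1

Take $T=\lceil\sqrt{80K^3/\Delta}\,\rceil$. By Lemma 3.3, it suffices to estimate
$$f(y^T)=\tau\big(g(S(y^T))\big)-\sum_r\tau(C_ry_r^T)$$
to within $\Delta/2$.

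The recurrence (3.1) is a program of length $m=O(KT)$, and we may take $\Lambda=\mathrm{poly}(K,T)$. Its functions satisfy $|\varphi|_*=O(K^{1/4})$ and, by scale invariance, $|h_t|_*\le|g'|_*=O(1)$.

The operator $S(y^T)$ has spectrum in $[0,KB]$. Multiply $g'$ by a trapezoidal cutoff that equals $1$ on this interval, and integrate. This gives a function allowed in (iii) that agrees with $g$ on $[0,KB]$ and has $|\cdot|_*=\mathrm{poly}(K)$. Hence $\Gamma=\mathrm{poly}(K)$ suffices throughout.

Apply Lemma 3.4 with $\delta=\Delta/\mathrm{poly}(K)$ to $g(S(y^T))$, $C_r$ and $y_r^T$. Then estimate the $K+1$ normalized traces by Lemma 2.2, taking medians to control the failure probability. The number of queries is
$$\mathrm{poly}(K/\Delta)\,2^{O(KT\log K)}=2^{O(K^3/\sqrt\Delta)},$$
and the running time is larger by a factor $\mathrm{poly}(n)$. $\square$

## 4 Five answers require exponentially many queries

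Let $\mu=2^k\ge16$ and $d=k+\mu-2$. The oracle is a sign matrix $F\colon\{0,1\}^d\times\{0,1\}^d\to\{\pm1\}$. A *level-$j$ block* is the $2^j\times2^j$ submatrix obtained by fixing the last $d-j$ bits of both indices. It is *flat* if its spectral norm is at most $10\cdot2^{j/2}$. We distinguish between the following cases:

- *Yes:* All blocks of levels $k,\dots,d$ are flat.
- *No:* All level-$k$ blocks are flat, and $\operatorname{rank}F\le2^{d-12}$.

**Theorem 4.1.** *There is a constant $\gamma_0>0$ such that the following statements hold.*

1. **Proof system.** *There is a five-answer steering game, whose verifier makes $O(\mu^2)$ queries to $F$, with value $1$ on yes instances and at most $1-\gamma_0/\mu^2$ on no instances. A uniform circuit of size $\mathrm{poly}(\mu)$ implements its tests to error $2^{-\mu}$.*
2. **Hardness.** *Distinguishing the two cases requires $2^{\Omega(\mu)}$ quantum queries to $F$.*

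Theorem 1.2 follows by choosing the largest $\mu=2^k$ with $\gamma_0/\mu^2>2\Delta$. We first reduce the number of answers for general games in Section 4.1, and then construct a $32$-answer game in Section 4.2.

### 4.1 Dual certificates and answer compression

Suppose that the tests are projectors $P_1,\dots,P_K$. A *perfect strategy* is a POVM $\{N_r\}$ with each $N_r$ supported on the range of $P_r$. Its existence implies $\omega=1$. A *certificate* is a Hermitian operator $D$ such that $\tau(D)<0$ and $P_rDP_r\succeq0$ for all $r$.

**Lemma 4.2.** *If $D$ is a certificate, then*
$$\omega(P)\le1-\frac{\tau(D)^2}{(1+\sqrt K)^2\|D\|_2^2}.$$

*Proof.* Let $\{M_r\}$ be a POVM of value $1-\varepsilon$. Put $V_r=M_r^{1/2}$ and $W_r=V_r(I-P_r)$, so that $\sum_r\|W_r\|_2^2=\varepsilon$. We have
$$V_rDV_r=V_rP_rDP_rV_r+W_rDV_r+V_rP_rDW_r^\dagger,$$
and the first term on the right is positive semidefinite. Also, $\sum_r\|DV_r\|_2^2=\|D\|_2^2$ and $\|V_rP_rD\|_2\le\|D\|_2$. Taking traces, summing over $r$ and applying Cauchy–Schwarz gives $\tau(D)\ge-\sqrt\varepsilon\,(1+\sqrt K)\|D\|_2$. $\square$

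**Lemma 4.3** (Compression to five answers). *Given projectors $P_1,\dots,P_K$ on $\mathcal H$, there are five projectors on $\mathbb C^2\otimes\mathbb C^K\otimes\mathcal H$ with the following properties.*

1. *A perfect strategy for the original game gives one for the new game.*
2. *A certificate $D$ gives a certificate $D'$ with $\tau(D')\le\tau(D)/(10K)$ and $\|D'\|_2\le\|D\|_2$.*

*Proof.* Choose $p_0,p_1>0$ with $p_0+p_1=1$ and $1/p_0-1/p_1=1/(2K)$. Then $2/5\le p_0<p_1$. View the new space as two copies of $\mathbb C^K\otimes\mathcal H$, and let $W$ be the cyclic shift $|r\rangle\mapsto|r+1\rangle$.

Four projectors are onto the ranges of the isometries
$$E_{U,\pm}\colon x\mapsto\big(\sqrt{p_0}\,x,\ \pm\sqrt{p_1}\,Ux\big),\qquad U\in\{I,W\}.$$
The fifth is $\bigoplus_rP_r$ on the first copy and zero on the second.

**Completeness.** Given a perfect strategy $\{N_r\}$, define
$$R'_r=\frac12I+\frac12\sum_{s\le r}\Big(\frac IK-N_s\Big),\qquad R_r=\frac I{p_1}-R'_{r-1}.$$
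Then $R'_0=R'_K$ and $0\preceq R'_r\preceq I$, so $R_r\succeq0$. Put $R=\bigoplus_{r=1}^KR_r$ and $R'=\bigoplus_{r=1}^KR'_r$. Use the five operators
$$\tfrac12E_{I,\pm}RE_{I,\pm}^\dagger,\qquad\tfrac12E_{W,\pm}R'E_{W,\pm}^\dagger,\qquad\Big(\tfrac{p_0}2\bigoplus_rN_r\Big)\oplus0 .$$
In their sum, opposite signs cancel the terms between the two copies. Block $r$ equals $p_0(R_r+R'_r+N_r/2)=I$ on the first copy, and $p_1(R_r+R'_{r-1})=I$ on the second.

**Soundness.** Take $D'=(I\otimes D)\oplus\big(-\frac{p_0}{p_1}I\otimes D\big)$. Since $W$ commutes with $I\otimes D$, we have $E_{U,\pm}^\dagger D'E_{U,\pm}=0$. The fifth compression is $\bigoplus_rP_rDP_r\succeq0$. Finally,
$$\tau(D')=\frac12\Big(1-\frac{p_0}{p_1}\Big)\tau(D)=\frac{p_0}{4K}\tau(D)\le\frac{\tau(D)}{10K},$$
and the norm bound follows from $p_0<p_1$. $\square$

### 4.2 Assembling a matrix from its blocks

**The operators at each level.** Let $\mathcal L$ have basis $|\phi;x,y\rangle$, where $\phi\in\{0,1\}$ is a flag and $x,y\in\{0,1\}^d$. For $k\le j\le d$, define $X_j=G_j+G_j^\dagger$, where
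$$G_j=2^{-j/2}\sum_{x,y\in\{0,1\}^d}\ \sum_{w\in\{0,1\}^j}F(x,y)\,\big|0;\,x,\,(w,y_{>j})\big\rangle\big\langle1;\,(w,x_{>j}),\,y\big|.$$
For fixed $(w,x_{>j},y_{>j})$, the operator $X_j$ restricts to the Hermitian dilation of a level-$j$ block divided by $2^{j/2}$. It is the direct sum of these restrictions. Consequently,
$$\tau(X_j)=0,\qquad\tau(X_j^2)=1,\qquad\tau(|X_d|)\le\sqrt{2^{-d}\operatorname{rank}F}.\tag{4.1}$$
The last bound is Cauchy–Schwarz on the range of $X_d$. Moreover, $\|X_j\|\le10$ whenever all level-$j$ blocks are flat.

Fix $j$ with $k<j\le d$. We display only the flag and the qubits $(x_j,y_j)$. There are operators $G^{ab}$ on the remaining qubits such that
$$G_{j-1}=\sum_{a,b}|0;a,b\rangle\langle1;a,b|\otimes G^{ab},\qquad G_j=\frac1{\sqrt2}\sum_{a,b,w}|0;a,w\rangle\langle1;w,b|\otimes G^{ab}.$$
For $e=(a,b,w)\in\{0,1\}^3$, define two isometries, acting as the identity on the remaining qubits:
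$$A_e=|0;a,b\rangle\langle0|+|1;a,b\rangle\langle1|,\qquad B_e=|0;a,w\rangle\langle0|+|1;w,b\rangle\langle1|.$$
Put $T_e=|0\rangle\langle1|\otimes G^{ab}+|1\rangle\langle0|\otimes(G^{ab})^\dagger$. Substitution gives
$$A_e^\dagger X_{j-1}A_e=T_e,\qquad B_e^\dagger X_jB_e=T_e/\sqrt2,\tag{4.2}$$
and
$$\sum_eA_eA_e^\dagger=\sum_eB_eB_e^\dagger=2I,\qquad\sum_eA_eT_eA_e^\dagger=2X_{j-1},\qquad\sum_eB_eT_eB_e^\dagger=\sqrt2X_j.\tag{4.3}$$
The isometries $A_e$ and $B_e$ do not depend on $F$.

**The game.** Let $\mathcal H$ be the direct sum of $\mu$ copies of $\mathcal L$, called *layers* and indexed by $k-1,k,\dots,d$. Set
$$\alpha=\sqrt2-1,\qquad\beta=\sqrt2\,\alpha=1-\alpha,\qquad\kappa=1/10,\qquad\sigma_j=(-1)^{j-k}.$$
Also put $J=\beta I+\alpha\kappa X_k$. On all promised inputs, $(\beta-\alpha)I\preceq J\preceq I$.

For each *step* $j\in\{k,\dots,d+1\}$, define isometries $E_{j,e,\pm}$ into $\mathcal H$ as follows:

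- For $j=k$, map $x\mapsto\big((I+J)^{-1/2}x,\ \pm J^{1/2}(I+J)^{-1/2}x\big)$ into layers $k-1$ and $k$.
- For $k<j\le d$, map $x\mapsto(\sqrt\alpha\,A_ex,\ \pm\sqrt\beta\,B_ex)$ into layers $j-1$ and $j$.
- For $j=d+1$, use the inclusion of layer $d$.

Steps of the same parity use disjoint layers. We thus obtain $32$ projectors
$$P_{\pi,e,\pm}=\sum_{j\equiv\pi\ (\mathrm{mod}\ 2)}E_{j,e,\pm}E_{j,e,\pm}^\dagger .$$

**Lemma 4.4.** *On yes instances, this game has a perfect strategy. On no instances, it has a certificate with $\tau(D)\le-1/(40\mu)$ and $\|D\|_2\le2$.*

*Proof.* **Completeness.** For the answer $(\pi,e,\pm)$, use $\sum_{j\equiv\pi}E_{j,e,\pm}N_{j,e}E_{j,e,\pm}^\dagger$, where
$$N_{k,e}=\frac{I+J}{16},\qquad N_{j,e}=\frac{I+\sigma_j\kappa T_e}4\quad(k<j\le d),\qquad N_{d+1,e}=\frac{\alpha(I+\sigma_{d+1}\kappa X_d)}{16}.$$
Here $T_e$ is the operator belonging to step $j$. All these operators are positive semidefinite, by flatness and (4.2).

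When we sum over $e$ and the sign, the terms between different layers cancel. By (4.3), a step $j$ with $k<j\le d$ contributes
$$\alpha(I+\sigma_j\kappa X_{j-1})\ \text{ to layer }j-1,\qquad\beta I+\alpha\sigma_j\kappa X_j\ \text{ to layer }j.$$
Step $k$ contributes $I$ to layer $k-1$ and $J=\beta I+\alpha\sigma_k\kappa X_k$ to layer $k$. Step $d+1$ contributes $\alpha(I+\sigma_{d+1}\kappa X_d)$ to layer $d$. Since $\sigma_{j+1}=-\sigma_j$ and $\alpha+\beta=1$, the total on every layer is $I$.

**Soundness.** Let $D=\bigoplus_jD_j$, where
$$D_{k-1}=-J^{1/2}X_kJ^{1/2},\qquad D_j=\sigma_jX_j\quad(k\le j<d),\qquad D_d=\sigma_dX_d+|X_d|.$$
Since $D$ is block diagonal in the layers, it suffices to check the compression at each step separately.

- At step $k$, it vanishes because $D_{k-1}+J^{1/2}D_kJ^{1/2}=0$.
- At a step $k<j<d$, it equals $\sigma_{j-1}(\alpha-\beta/\sqrt2)T_e=0$ by (4.2).
- At step $d$, the same cancellation leaves $\beta B_e^\dagger|X_d|B_e\succeq0$.
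- At step $d+1$, it equals $D_d\succeq0$.

By (4.1),
$$\mu\,\tau(D)=-\tau(JX_k)+\tau(|X_d|)\le-\alpha\kappa+\frac1{64}\le-\frac1{40}.$$
Also $\|D_j\|_2\le2$ for every $j$, so $\|D\|_2\le2$. $\square$

### 4.3 Proof of Theorem 4.1

**Proof system.** Apply Lemma 4.3 with $K=32$ to the game of Section 4.2. By Lemmas 4.2 and 4.4, the resulting five-answer game has value $1$ on yes instances and $1-\Omega(1/\mu^2)$ on no instances. Its dimension is a power of two.

Only step $k$ depends on $F$. Its projector is block diagonal with respect to $(w,x_{>k},y_{>k})$, and each block has dimension $4\mu$ and depends on one level-$k$ block of $F$. The verifier coherently reads these $\mu^2$ entries, applies the corresponding test, and uncomputes them. The matrix functions involved can be evaluated to error $2^{-\mu}$ in time $\mathrm{poly}(\mu)$. If the block is not flat, the verifier applies an arbitrary fixed test instead.

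Every other step acts only on the layer index and three qubits. The construction in Lemma 4.3 adds six qubits.

**Hardness.** A uniformly random $m\times m$ sign matrix $A$ satisfies $\|A\|\le10\sqrt m$ except with probability $e^{-8m}$. To see this, take a $1/4$-net of the real unit sphere with at most $9^m$ points. Then $\|A\|\le2\max u^{\mathsf T}Av$, where $u$ and $v$ range over the net. By Hoeffding's inequality, each of these at most $81^m$ terms exceeds $5\sqrt m$ with probability at most $e^{-12.5m}$.

There are at most $4^\mu$ blocks of levels $k,\dots,d$, each of side at least $\mu$. Hence a uniformly random $F$ is a yes instance except with probability $e^{-6\mu}$.

For the second distribution, group the rows of $F$ by $x_{>k}$ into $2^{\mu-2}$ *strips* of $\mu$ rows each. Draw $R=2^{\mu-14}$ independent uniformly random strips. Let every strip of $F$ be one of them, chosen uniformly and independently. Then $\operatorname{rank}F\le\mu R=2^{d-12}$. Each level-$k$ block is still uniformly distributed, so $F$ is a no instance except with probability $e^{-6\mu}$.

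A query to an entry can be simulated by two queries to whole strips. By Lemma 2.4, distinguishing these two distributions requires $\Omega(R^{1/3})=2^{\Omega(\mu)}$ queries. $\square$

### 4.4 Proof of Corollary 1.3

If $\Delta=\Omega(1/\log^2n)$, apply Theorem 3.1 with error $\Delta/3$. That algorithm uses the verifier only as a black box, so the containment holds relative to every oracle.

Otherwise, let $\mu(n)$ be the largest power of two such that $\mu\le n$ and $\gamma_0/(2\mu^2)\ge\Delta(n)$. Then $\mu(n)/\log n$ is unbounded. At lengths where $\mu(n)$ is undefined or below a sufficiently large constant, declare $1^n$ a no instance and let the verifier reject.

At every other length, let the oracle encode a promised matrix $F_n$ with parameter $\mu(n)$, and let the answer on $1^n$ be that of $F_n$. The verifier of Theorem 4.1 rejects all answers other than its five. It has gap at least $\gamma_0/\mu^2-2^{1-\mu}\ge\Delta(n)$.

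Finally, enumerate the polynomial-time quantum oracle algorithms. For each one, choose a fresh length $n$ at which its running time is below the $2^{\Omega(\mu(n))}$ bound. Assign promised matrices to all other unassigned lengths that it can query. By Theorem 4.1, some promised choice of $F_n$ makes it fail on $1^n$. Fix that choice and continue. The resulting language is not in $\mathsf{BQP}$ relative to the constructed oracle. $\square$
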